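# All finite-dimensional distributions of the multi-species blocking ASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams, Balázs and Jay found the joint law of the positions of all $d$ second class particles in ASEP under the blocking measure. Bufetov and Chen extended this to infinitely many species, provided that the observed sites or colours are consecutive, or that the colours decrease. We remove these restrictions. The joint law of the colours at any $k$ sites is a product of $k$ explicit matrix resolvents, and it expands into a scalar formula with one finite summation for each non-inverted pair of colours. In particular we obtain all correlation functions of second class particles. We show that the decreasing order is the only one admitting a rational formula. We also treat every reversible measure on permutations of $\mathbb Z$, which settles a problem left open by Gnedin and Olshanski.

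## 1. Setting and known results

Fix $0<q<1$. Write $(z)_n=\prod_{j=0}^{n-1}(1-zq^j)$ and $\binom mn_q=\frac{(q)_m}{(q)_n(q)_{m-n}}$.

A state of the infinite-species ASEP is a permutation $\omega$ of $\mathbb Z$, where $\omega(i)$ is the colour at site $i$. The colours at $i$ and $i+1$ swap at rate $1$ if $\omega(i)>\omega(i+1)$, and at rate $q$ otherwise. Grouping colours into intervals gives the blocking ASEPs with finitely many species. The *two-species model* of [ABJ] arises when colours $\le 0$ are holes, colours $1,\dots,d$ are second class particles, and colours $>d$ are first class particles.

Let $\mathsf Q_0$ be the two-sided Mallows measure of Gnedin and Olshanski [GO]. Under $\mathsf Q_0$ the displacements $\Delta_i=\omega(i)-i$ form a stationary sequence, which has the same law as $(-\Delta_{-i})_i$. Let $\mathsf Q_n$ be the law of $\omega(\cdot-n)$ under $\mathsf Q_0$. The reversible (equivalently, $q$-exchangeable) probability measures on permutations of $\mathbb Z$ are exactly the mixtures of the $\mathsf Q_n$ [GO, Corollary 3.6].

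For $\alpha>0$, the *Mallows product measure* of Bufetov and Chen [BC] is
$$
\mathbb P_\alpha=\frac1{\Theta(\alpha)}\sum_{n\in\mathbb Z}q^{n(n+1)/2}\alpha^{-n}\,\mathsf Q_n,
\qquad
\Theta(\alpha)=\sum_{n\in\mathbb Z}q^{n(n+1)/2}\alpha^{-n}. \tag{1}
$$
Our $\alpha$ is $q^{1/2}$ times theirs. The two-species projections of $\mathbb P_{q^c}$ and $\mathsf Q_n$ are the stationary states that [ABJ] associate with $\underline\mu^c$ and $\underline\nu^n$.

We use the following known description of $\mathbb P_\alpha$.

**Colouring property.** *Fix $\ell\in\mathbb Z$. Under $\mathbb P_\alpha$ the events $\{\omega(j)>\ell\}$, $j\in\mathbb Z$, are independent, with probabilities $\alpha q^{\ell-j}/(1+\alpha q^{\ell-j})$. Independently of them, the colours $>\ell$, read from left to right, form a $q$-shuffle: given the earlier ones, the next is the $(t+1)$-th smallest unused colour $>\ell$ with probability $(1-q)q^t$, $t\ge0$.*

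For $\ell=0$ this is the construction in [GO, §§3–4], combined with the ergodic decomposition of the product blocking measure (see [ABJ, §2] or [BC, §2]). The general case follows because $\omega-\ell$ has law $\mathsf Q_{n+\ell}$ under $\mathsf Q_n$, and hence law $\mathbb P_{\alpha q^\ell}$ under $\mathbb P_\alpha$.

Throughout, $i_1<\dots<i_k$ are sites, and
$$
u_a=\alpha q^{-i_a},\qquad \phi(u,x)=\frac1{1+uq^{x}}-\frac1{1+uq^{x-1}} .
$$
Let $\rho^{(d)}_k(i_1,\dots,i_k)$ be the $\mathbb P_\alpha$-probability that all these sites carry second class particles in the two-species model.

To my knowledge, the best previous results are the following.

* **Adams, Balázs and Jay** [ABJ, §1.2.2] computed $\rho^{(d)}_1$. Their main theorem is
$$
\rho^{(d)}_d(i_1,\dots,i_d)=(q)_d\prod_{a=1}^d\frac{u_a}{(1+u_aq^{d-a})(1+u_aq^{d+1-a})}. \tag{2}
$$
Under $\mathsf Q_n$ they obtained a $d$-fold series, and remarked that it does not seem to simplify.

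* **Gnedin and Olshanski** [GO, Theorem 6.1] gave a multiple series for the $\mathsf Q_0$-law of the colours at *consecutive* sites. They write that they "did not manage to write a reasonable formula" for arbitrary sites.

* **Bufetov and Chen** [BC, Theorem 1.1] gave a product formula under $\mathbb P_\alpha$ for consecutive sites. Passing to $\omega^{-1}$, it covers consecutive colours and recovers (2). For arbitrary sites they proved [BC, Theorems 1.2 and 1.3]
$$
\begin{aligned}
\mathbb P_\alpha(\omega(i_a)=x_a\ \forall a)&=\prod_a\phi(u_a,x_a)&&\text{if }x_1>\dots>x_k,\\
\mathbb P_\alpha(\omega(i_a)\le x_a\ \forall a)&=\prod_a(1+u_aq^{x_a})^{-1}&&\text{if }x_1\ge\dots\ge x_k.
\end{aligned} \tag{3}
$$
They call this a partial answer, and expect the law to be much more complicated for the other orderings.

## 2. New results

### Arbitrary sites and colours

Fix integers $\ell\le h$ and put $J=\{\ell+1,\dots,h\}$. We use matrices whose rows and columns are indexed by the subsets $R\subseteq J$. Define $K$, and $X_y$ for $y\in J$, by their only nonzero entries:
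$$
K(R,R)=q^{\ell+|R|},\qquad X_y(R,R\setminus\{y\})=(1-q)\,q^{\ell+\#\{z\in R:\,z<y\}}\quad(y\in R).
$$
Put
$$
B_x=K+X_{x+1}+\dots+X_h\quad(\ell\le x\le h),\qquad \langle M\rangle=\sum_{R\subseteq J}M(J,R).
$$

**Theorem 1.** *For all integers $x_1,\dots,x_k\in[\ell,h]$, in any order,*
$$
\mathbb P_\alpha(\omega(i_a)\le x_a\ \forall a)=\big\langle(1+u_1B_{x_1})^{-1}\cdots(1+u_kB_{x_k})^{-1}\big\rangle .
$$

Thus the second formula in (3) holds without any ordering assumption once the number $q^x$ is replaced by the matrix $B_x$. In the usual matrix ansatz for ASEP (see, for example, [PEM]) every site contributes a factor. Here only the observed sites do.

We next give a scalar version. Let $\varepsilon\in\{0,1\}$, and let $x=(x_1,\dots,x_k)$ be a tuple of integers, distinct if $\varepsilon=1$. Put $y_0=x_1$. Let $y_1<\dots<y_s$ be the distinct values among $x_2,\dots,x_k$ that exceed $x_1$; possibly $s=0$. A *step* from $x$ is a choice of integers
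$$
0\le n_j\le y_j-y_{j-1}-\varepsilon\qquad(1\le j\le s).
$$
The step produces a $(k-1)$-tuple as follows. Delete $x_1$, lower each entry equal to $y_j$ ($j\ge1$) by $\varepsilon+n_1+\dots+n_j$, and keep the other entries. With $N=\varepsilon+n_1+\dots+n_s$, the *weight* of the step is
$$
W(u)=\frac{(-1)^{N-\varepsilon}\,u^N\,(q)_N\,q^{\varepsilon y_0-\binom{N+1}2}}{(-uq^{y_s-N})_{N+1}}
\prod_{j=1}^s\binom{y_j-y_{j-1}-\varepsilon}{n_j}_{q}q^{\,n_jy_{j-1}+\binom{n_j+1}2}. \tag{4}
$$

**Theorem 2.** *Consider the finite sum*
$$
\sum W_1(u_1)\,W_2(u_2)\cdots W_k(u_k)
$$
*over all sequences of $k$ successive steps starting from $x$, where $W_a$ is the weight of the $a$-th step. It equals $\mathbb P_\alpha(\omega(i_a)\le x_a\ \forall a)$ if $\varepsilon=0$, and $\mathbb P_\alpha(\omega(i_a)=x_a\ \forall a)$ if $\varepsilon=1$.*

For $\varepsilon=1$, steps preserve the relative order of the entries. So there is exactly one summation index for each pair $a<b$ with $x_a<x_b$, and the ranges do not depend on the sites. If the colours decrease, or form a set of consecutive integers, only one term is present. These are the two cases in [BC].

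The first new case is $k=2$ with colours $x<y$:
$$
\mathbb P_\alpha(\omega(i_1)=x,\ \omega(i_2)=y)=\sum_{n=0}^{y-x-1}\binom{y-x-1}{n}_{q}\frac{(-1)^n(q)_{n+1}(u_1q^{x-1})^{n+1}}{(-u_1q^{y-n-1})_{n+2}}\;\phi(u_2,y-n-1).
$$

For the two-species model we obtain every correlation function of the second class particles.

**Theorem 3.** *For $1\le k\le d$,*
$$
\rho^{(d)}_k(i_1,\dots,i_k)=\sum_{d=r_1>\dots>r_k\ge1}\frac{(-1)^{d+1-k-r_k}\,(q)_d\,u_k}{(q)_{r_k-1}(1+u_k)(1+u_kq^{r_k})}\prod_{a=1}^{k-1}\frac{u_a^{\,r_a-r_{a+1}}}{(-u_aq^{r_{a+1}})_{r_a-r_{a+1}+1}} .
$$

The sum has $\binom{d-1}{k-1}$ terms. The formulas of [ABJ] are the two one-term cases, $k=1$ and $k=d$.

### Sums cannot be avoided

The next theorem confirms the expectation of [BC] in a precise form.

**Theorem 4.** *Fix $\alpha$ and a permutation $\pi\in S_k$. The following are equivalent.*

1. *There are real polynomials $U$ and $V\not\equiv0$ in $2k$ variables such that*
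$$
V(u_1,\dots,u_k,q^{x_1},\dots,q^{x_k})\;\mathbb P_\alpha(\omega(i_a)=x_a\ \forall a)=U(u_1,\dots,u_k,q^{x_1},\dots,q^{x_k})
$$
*for all $i_1<\dots<i_k$ and all $x$ with relative order $\pi$.*
2. *$\pi$ is decreasing.*

### All reversible measures

Call an event *local* if it is a finite Boolean combination of events $\{\omega(i)\le x\}$. For such an event $H$, Theorem 2 and inclusion–exclusion give $f_H(\alpha)=\mathbb P_\alpha(H)$ as an explicit rational function of $\alpha$. Let
$$
\theta(z)=\sum_{N\ge0}(-1)^Nq^{N(N+1)/2}z^N .
$$

**Theorem 5.** *Let $H$ be a local event.*

(a) *If $f_H(\alpha)=\sum_{N\ge0}f_N\alpha^N$ near $0$, then $\mathsf Q_n(H)=\sum_{N\ge0}f_N\,q^{N(N+1)/2+nN}$.*

(b) *There is a finite expansion $f_H(\alpha)=c+\sum_{e\in\mathbb Z}c_e/(1+\alpha q^e)$, in which $c$ and the $c_e$ are rational functions of $q$. For every reversible probability measure $\mu$ on permutations of $\mathbb Z$,*
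$$
\mu(H)=c+\sum_e c_e\,\mu(\omega(0)\le e).
$$

(c) *In particular, $\mathsf Q_n(H)=c+\sum_ec_e\,\theta(q^{n+e})$. This has the form $\lambda(q)+\kappa(q)\,\theta(1)$, with $\lambda$ and $\kappa$ rational functions.*

Theorems 2 and 5 together give the law of $(\Delta_{i_1},\dots,\Delta_{i_k})$ for arbitrary sites, which is the formula sought in [GO].

Theorem 5 also reduces the $d$-fold series of [ABJ] to $2d$ values of $\theta$. The set $\mathcal E=\{d-a-i_a,\ d+1-a-i_a:1\le a\le d\}$ has $2d$ distinct elements. Expanding (2) in partial fractions and applying (c) gives
$$
\mathsf Q_n(\text{second class particles at }i_1,\dots,i_d)=(-1)^d(q)_d\,q^{-\sum_ai_a}\sum_{e\in\mathcal E}\frac{q^{-de}\,\theta(q^{n+e})}{\prod_{e'\in\mathcal E\setminus\{e\}}(1-q^{e'-e})}.
$$

The formulas so far have signs. Our last result is a positive expansion, which gives the exact decay of correlations under $\mathsf Q_0$. For $n\ge0$ and $a\in\mathbb Z$, put
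$$
\psi_n(a)=(q)_{n+1}(q)_\infty\sum_{\substack{s,t\ge0\\ t-s=a}}\frac{q^{st+t+(n+1)s}}{(q)_s(q)_t}>0 .
$$
Exchanging $s$ and $t$ shows that $\psi_n(-a)=q^{na}\psi_n(a)$. By [GO, Theorem 5.1], $\psi_0(a)=\mathsf Q_0(\Delta_0=a)$.

**Theorem 6.** *If $r\ge1$ and $a<r+b$, then*
$$
\mathsf Q_0(\Delta_0=a,\ \Delta_r=b)=\sum_{n\ge0}\frac{q^{nr}}{(q)_n}\,\psi_n(a)\,\psi_n(-b).
$$
*Hence the events $\{\Delta_0=a\}$ and $\{\Delta_r=b\}$ are strictly positively correlated. For fixed $a,b$ and $r\to\infty$, their covariance is $\frac{\psi_1(a)\psi_1(-b)}{1-q}\,q^r+O(q^{2r})$.*

The remaining region $a>r+b$ is covered by (3) and Theorem 5(c).

**Ideas used from elsewhere.** Reading the colours from left to right comes from [GO]. It also underlies the label process of [ABJ] and the Mallows colouring of [BB]. Lemma 7 below is a classical identity of Schützenberger [S]. Extracting a fixed conserved quantity from a generating function, as in Theorem 5(a), is known in the one-species case, in the language of XXZ kink states [MS]. The main new step is identity (7), which removes all unobserved sites at once.

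## 3. Proof of Theorem 1

For a square matrix or scalar $M$, let $E(M)=\prod_{n\ge0}(1+q^nM)$. The product converges, and $E(M)=E(qM)(1+M)$.

**Lemma 7.** *If $BA=qAB$, then $E(A+B)=E(B)E(A)$.*

*Proof.* The relation gives $B\,E(tA)=E(qtA)\,B$. Hence $F(t)=E(tB)E(tA)$ satisfies
$$
F(t)=E(qtB)(1+tB)E(tA)=E(qtB)E(qtA)(1+tA+tB)=F(qt)\big(1+t(A+B)\big).
$$
Iterate from $t=1$ and use $F(q^n)\to1$. ∎

Removing $y$ from $R$ lowers $|R|$ by one. It lowers the rank in $R$ of each $z>y$ by one and leaves the ranks of smaller elements unchanged. Therefore
$$
KX_y=qX_yK,\qquad X_zX_y=qX_yX_z\quad(y<z). \tag{5}
$$
Put $S=B_\ell$ and $A_x=S-B_x=X_{\ell+1}+\dots+X_x$. By (5), $B_xA_x=qA_xB_x$. Summing a geometric series gives $S\mathbf 1=q^\ell\mathbf 1$, where $\mathbf 1$ is the all-ones column vector. All these matrices are triangular with nonnegative diagonal, so the inverses below exist.

Let $R_j=J\setminus\{\omega(i):i\le j\}$ be the set of colours in $J$ still unused after site $j$. Then $R_j=J$ for all sufficiently negative $j$.

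Condition on $(\max(\omega(i),\ell))_{i<j}$, and write $R=R_{j-1}$ and $u=\alpha q^{-j}$. The elements of $R$ are the $|R|$ smallest unused colours above $\ell$. By the colouring property, the events $\omega(j)\le\ell$, $\omega(j)=y$ (for $y\in R$) and $\omega(j)>h$ have respective conditional probabilities
$$
\frac1{1+uq^\ell},\qquad\frac{u\,X_y(R,R\setminus\{y\})}{1+uq^\ell},\qquad\frac{u\,K(R,R)}{1+uq^\ell}.
$$
So the transition from $R_{j-1}$ to $R_j$ has matrix $(1+uS)/(1+uq^\ell)$. Restricted to the event $\omega(j)\le x$, it has matrix $(1+uA_x)/(1+uq^\ell)$.

Multiply these matrices over the sites $j_0<j\le i_k$, using the restricted ones at $i_1,\dots,i_k$, and let $j_0\to-\infty$. The law of $R_{j_0}$ tends to the point mass at $J$. Set $i_0=-\infty$ and $u_0=0$. The numerators for the sites $i_{a-1}<j<i_a$ multiply to $E(u_{a-1}S)^{-1}E(qu_aS)$. The denominators for all sites $j\le i_k$ multiply to the scalar $E(u_kq^\ell)$, and
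$$
E(u_kq^\ell)^{-1}\mathbf 1=E(u_kS)^{-1}\mathbf 1 .
$$
Regrouping the factors, we obtain
$$
\mathbb P_\alpha(\omega(i_a)\le x_a\ \forall a)=\Big\langle\prod_{a=1}^kE(qu_aS)\,(1+u_aA_{x_a})\,E(u_aS)^{-1}\Big\rangle, \tag{6}
$$
where $a$ increases from left to right.

Write $A=A_x$ and $B=B_x$. Lemma 7, applied to both $E(quS)$ and $E(uS)$, gives
$$
\begin{aligned}
E(quS)(1+uA)E(uS)^{-1}&=E(quB)\,\big[E(quA)(1+uA)E(uA)^{-1}\big]\,E(uB)^{-1}\\
&=E(quB)\,E(uB)^{-1}=(1+uB)^{-1}.
\end{aligned} \tag{7}
$$
Substituting (7) into (6) proves Theorem 1. ∎

## 4. Proofs of Theorems 2 and 3

For $D\subseteq J$ with $|D|=N$, put
$$
w_u(D)=\frac{(-u)^N\,(q)_N\;q^{\sum_{z\in D}z-\binom{N+1}2}}{(-uq^{h-N})_{N+1}} .
$$

**Lemma 8.** *Let $D\subseteq J$, $|D|=N$ and $\ell\le x\le h$.*

(a) *The entry $(1+uB_x)^{-1}(J,J\setminus D)$ equals $w_u(D)$ if $D\subseteq(x,h]$, and is $0$ otherwise.*

(b) *Put $z'=z-\#\{t\in D:t\le z\}$. The increasing bijection $z\mapsto z'$ from $J\setminus D$ to $J'=\{\ell+1,\dots,h-N\}$ identifies the restriction of $B_x$ to subsets of $J\setminus D$ with the matrix $B_{x'}$ built from $J'$.*

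*Proof.* (a) Let $Y=B_x-K$ and $G=(1+uK)^{-1}$. Each factor $Y$ removes one element of $(x,h]$, so there is a finite expansion
$$
(1+uB_x)^{-1}=\sum_{m\ge0}(-u)^m(GY)^mG .
$$
Only $m=N$ contributes to the entry in question, and only if $D\subseteq(x,h]$. The factors $G$ contribute $\prod_{j=0}^N(1+uq^{h-j})^{-1}$, whatever the order of removal.

Write $D=\{z_1<\dots<z_N\}$. Removal in increasing order has weight $\prod_j(1-q)q^{z_j-j}$. By (5), removal in the order $\sigma\in S_N$ has the additional factor $q^{\operatorname{inv}\sigma}$. Since $\sum_\sigma q^{\operatorname{inv}\sigma}=(q)_N/(1-q)^N$, the claim follows.

(b) The entries of $K$ and $X_y$ depend only on cardinalities and ranks, and the bijection preserves both. For $y\in J\setminus D$, we have $y>x$ if and only if $y'>x'$. ∎

Our matrices only remove elements. Hence restriction to subsets of $J\setminus D$ commutes with products and inverses. We also use the standard identity
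$$
\sum_{\substack{D\subseteq\{y+1,\dots,y+g\}\\|D|=n}}q^{\sum_{z\in D}z}=\binom gn_q\,q^{ny+\binom{n+1}2}. \tag{8}
$$

**Proof of Theorem 2.** Choose $\ell<\min_a x_a$ and $h=\max_ax_a=y_s$.

*The case $\varepsilon=0$.* Expand the first factor in Theorem 1 by Lemma 8(a). To the remaining factors apply Lemma 8(b), and then Theorem 1 for $J'$. This gives
$$
\mathbb P_\alpha(\omega(i_a)\le x_a\ \forall a\ge1)=\sum_{D\subseteq(y_0,y_s]}w_{u_1}(D)\;\mathbb P_\alpha(\omega(i_a)\le x_a'\ \forall a\ge2).
$$
The tuple $(x_2',\dots,x_k')$ depends only on the numbers $n_j=|D\cap(y_{j-1},y_j]|$. It is the tuple produced by the step $(n_1,\dots,n_s)$. By (8), the sum of $w_{u_1}(D)$ over the sets $D$ with these $n_j$ is the weight (4). Induction on $k$ finishes this case.

*The case $\varepsilon=1$.* Put $M_x(u)=(1+uB_x)^{-1}-(1+uB_{x-1})^{-1}$. Taking differences in Theorem 1 gives
$$
\mathbb P_\alpha(\omega(i_a)=x_a\ \forall a)=\langle M_{x_1}(u_1)\cdots M_{x_k}(u_k)\rangle .
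$$
By Lemma 8(a), the entry $M_{x_1}(u_1)(J,J\setminus D)$ equals $-w_{u_1}(D)$ if $D$ is nonempty with minimum $x_1$, and is $0$ otherwise. By Lemma 8(b), the restriction of $M_x$ to subsets of $J\setminus D$ is $M_{x'}$ if $x\notin D$. It is $0$ if $x\in D$, because then $(x-1)'=x'$.

So the contributing sets $D$ consist of $y_0$ together with some number $n_j$ of elements of each interval $(y_{j-1},y_j-1]$. Again $(x_2',\dots,x_k')$ is the tuple produced by the step $(n_1,\dots,n_s)$. By (8), the sum of $-w_{u_1}(D)$ for fixed $n_j$ is (4). Induction on $k$ completes the proof. ∎

**Proof of Theorem 3.** Take $\ell=0$ and $h=d$. By Theorem 1,
$$
\rho_k^{(d)}=\langle Z(u_1)\cdots Z(u_k)\rangle,\qquad Z(u)=(1+uB_d)^{-1}-(1+uB_0)^{-1}.
$$
By Lemma 8(a), $Z(u)(J,J\setminus D)$ is $-w_u(D)$ for $D\neq\emptyset$, and $0$ for $D=\emptyset$. By Lemma 8(b), the restriction of $Z(u)$ to subsets of $J\setminus D$ is the same matrix with $d$ replaced by $r=d-|D|$. Summing over the sets $D$ of each size with (8) gives
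$$
\rho_k^{(d)}(i_1,\dots,i_k)=\sum_{r=0}^{d-1}\frac{(-1)^{d-r-1}\,u_1^{\,d-r}\,(q)_d}{(q)_r\,(-u_1q^r)_{d-r+1}}\;\rho^{(r)}_{k-1}(i_2,\dots,i_k).
$$
Apply this recursion $k-1$ times, and finish with the one-site formula
$$
\rho_1^{(r)}(i_k)=\frac1{1+u_kq^r}-\frac1{1+u_k}=\frac{(1-q^r)\,u_k}{(1+u_k)(1+u_kq^r)},
$$
which vanishes for $r=0$. ∎

## 5. Proof of Theorem 4

If $\pi$ is decreasing, statement 1 follows from (3).

Suppose that $\pi$ is not decreasing, and let $x$ have relative order $\pi$. Let $b$ be the largest index with $x_{b-1}<x_b$, so that $x_b>x_{b+1}>\dots>x_k$. Let $g$ be the number of integers strictly between $x_{b-1}$ and $x_b$ that are not entries of $x$. Regard the sum in Theorem 2, with $\varepsilon=1$, as a rational function $p(u_1,\dots,u_k)$ of independent variables.

**Claim.** *As a rational function of $u_b$ over the field of rational functions of the other variables, $p$ has at least $g+1$ poles.*

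Step $b$ has $s=0$. Its weight is therefore $\phi(u_b,z)$, where $z$ is the value to which $x_b$ has been lowered. We have $z=z_0-t$, where $z_0=x_b-\#\{a<b:x_a<x_b\}$ and $t$ is the sum of those indices $n_j$ of earlier steps that lowered this entry. Grouping the terms by $t$ gives
$$
p=\sum_{t\ge0}C_t\,\phi(u_b,z_0-t)=\sum_{t\ge0}\frac{C_t-C_{t-1}}{1+u_bq^{z_0-t}},\qquad C_{-1}=0,
$$
where the $C_t$ do not depend on $u_b$.

Consider a sequence of steps contributing to $C_t$, and let $T\ge t$ be the sum of all its indices. By (4), the Taylor expansion of its contribution at the origin begins with a monomial of total degree $k-1+T$ and sign $(-1)^T$. The contributions with $T=t$ thus have leading terms of the same sign, which cannot cancel.

For $0\le t\le g$ there is a sequence with $T=t$. Set all indices to zero except in step $b-1$. At that step $y_s$ is the lowered value of $x_b$, and $\sum_j(y_j-y_{j-1}-1)=g$, so its indices can be chosen to sum to $t$.

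Hence, for $0\le t\le g$, the function $C_t$ vanishes at the origin to order exactly $k-1+t$. In particular $C_t\ne C_{t-1}$ for these $t$, which proves the claim.

Now suppose that $U$ and $V$ exist. Recall that a nonzero polynomial cannot vanish on a Cartesian product of sets each larger than its degree. The tuples $x$ with order $\pi$ and $g\ge\deg V$ contain products of arbitrarily large finite sets. So we can fix such an $x$ with $V(\,\cdot\,,q^{x_1},\dots,q^{x_k})\not\equiv0$.

The increasing tuples $(i_1,\dots,i_k)$ also contain products of arbitrarily large finite sets. Hence, for this $x$, the equation $Vp=U$ holds identically in $u_1,\dots,u_k$. Then $p$ has at most $\deg V\le g$ poles in $u_b$, contradicting the claim. ∎

## 6. Proof of Theorem 5

The indicator of $H$ is an integer linear combination of the constant $1$ and indicators of events as in Theorem 1. By Theorem 2, $f_H$ is therefore a polynomial in $\alpha,q,q^{-1}$ divided by a product of factors $1+\alpha q^e$ with $e\in\mathbb Z$. It is regular at $\alpha=0$. It is also regular at $\alpha=\infty$, because it is bounded on $(0,\infty)$.

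By (1), for $\alpha>0$,
$$
\Theta(\alpha)f_H(\alpha)=\sum_{n\in\mathbb Z}q^{n(n+1)/2}\,\mathsf Q_n(H)\,\alpha^{-n}. \tag{9}
$$
The right side is holomorphic on $\mathbb C\setminus\{0\}$, so (9) holds there as an identity of meromorphic functions.

(a) For small $|\alpha|\neq0$, multiply the absolutely convergent series for $\Theta$ and $f_H$. Comparing the coefficients of $\alpha^{-n}$ in (9) gives
$$
q^{n(n+1)/2}\,\mathsf Q_n(H)=\sum_{N\ge0}f_N\,q^{(n+N)(n+N+1)/2},
$$
which is (a).

(b) By the Jacobi triple product identity, $\Theta(\alpha)=(q)_\infty(-\alpha)_\infty(-q/\alpha)_\infty$. All its zeros are simple. Since $\Theta f_H$ is holomorphic on $\mathbb C\setminus\{0\}$, all poles of $f_H$ are simple. This gives the stated expansion, with
$$
c=f_H(\infty),\qquad c_e=q^e\operatorname{Res}_{\alpha=-q^{-e}}f_H .
$$
These are rational functions of $q$.

The expansion says that $\mathbb P_\alpha(H)=c+\sum_ec_e\,\mathbb P_\alpha(\omega(0)\le e)$. Multiply by $\Theta(\alpha)$ and compare Laurent coefficients, using (9) for each event. This gives the same identity for every $\mathsf Q_n$, and hence for every mixture $\mu$ of these measures.

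(c) Part (a), applied to $1/(1+\alpha q^e)$, gives $\mathsf Q_n(\omega(0)\le e)=\theta(q^{n+e})$. The relation $\theta(z)=1-qz\,\theta(qz)$ expresses each $\theta(q^m)$, $m\in\mathbb Z$, as a combination of $1$ and $\theta(1)$ with coefficients rational in $q$. ∎

## 7. Proof of Theorem 6

Let $x\le y$ with $y\ge0$, and put $G(x,y)=\mathsf Q_0(\omega(0)\le x,\ \omega(r)\le y)$. Take $\ell=x$ and $h=y$, so that $B_x=S$ and $B_y=K$. Expand the resolvents of Theorem 1 in powers of $\alpha$ and apply Theorem 5(a):
$$
G(x,y)=\sum_{p,m\ge0}(-1)^{p+m}\,q^{\binom{p+m+1}2-rm}\,\langle S^pK^m\rangle. \tag{10}
$$

By (5), $K(S-K)=q(S-K)K$. Hence
$$
SK^m=q^{-m}K^mS+(1-q^{-m})K^{m+1}.
$$
Induction on $p$, using $\binom{p+1}n_q=\binom pn_q+q^{p+1-n}\binom p{n-1}_q$, then gives
$$
S^pK^m=\sum_{n=0}^p(-1)^n\,q^{-pm-n(p-n)-\binom n2}\binom pn_q(q^m)_n\;K^{m+n}S^{p-n}.
$$
Since $K$ is diagonal with $K(J,J)=q^y$, and $S\mathbf 1=q^x\mathbf 1$, we have
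$$
\langle K^{m+n}S^{p-n}\rangle=q^{y(m+n)+x(p-n)}.
$$

Substitute these into (10) and put $p=n+s$. We have $\binom pn_q=(q^{s+1})_n/(q)_n$ and
$$
\binom{p+m+1}2-pm-ns-\binom n2=\binom{s+1}2+\binom{m+1}2+n .
$$
Therefore
$$
G(x,y)=\sum_{n\ge0}\frac{q^{n(y+1)}}{(q)_n}
\Big[\sum_{s\ge0}(-1)^sq^{\binom{s+1}2+sx}(q^{s+1})_n\Big]
\Big[\sum_{m\ge0}(-1)^mq^{\binom{m+1}2+m(y-r)}(q^m)_n\Big].
$$
The triple series converges absolutely because $y\ge0$, which justifies the rearrangement.

Assume first that $r+b\ge1$. Take the mixed difference of $G$ over $x\in\{a-1,a\}$ and $y\in\{r+b-1,r+b\}$. All four pairs satisfy $x\le y$ and $y\ge0$. The difference multiplies each term at $(x,y)=(a,r+b)$ by $(1-q^{-s})(1-q^{-m-n})$. This gives
$$
\mathsf Q_0(\Delta_0=a,\Delta_r=b)=\sum_{n\ge0}\frac{q^{n(r+b)}}{(q)_n}\,\chi_n(a)\chi_n(b),
\qquad
\chi_n(a)=\sum_{s\ge1}(-1)^{s-1}q^{\binom s2+sa}(q^s)_{n+1}. \tag{11}
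$$

We now show that $\chi_n=\psi_n$. Shifting the summation index gives
$$
\chi_n(a)=q^a(q)_{n+1}\sum_{p\ge0}(-1)^pq^{\binom{p+1}2+pa}\frac{(q^{n+2})_p}{(q)_p}.
$$
Expand $(q^{n+2})_p=\sum_{s=0}^p\binom ps_q(-1)^sq^{\binom s2+(n+2)s}$ and put $p=s+j$. Sum over $j$ by Euler's identity $\sum_{j\ge0}(-z)^jq^{\binom j2}/(q)_j=(z)_\infty$. The result is
$$
\chi_n(a)=(q)_{n+1}\sum_{s\ge0}\frac{q^{s(s+a)+a+(n+2)s}}{(q)_s}\,(q^{s+a+1})_\infty .
$$
With $t=s+a$, the last factor is $(q)_\infty/(q)_t$ for $t\ge0$, and $0$ for $t<0$. So $\chi_n(a)=\psi_n(a)$. Since $q^{nb}\psi_n(b)=\psi_n(-b)$, equation (11) is the claimed formula.

If $r+b\le0$, then $a<0$, so $r-a\ge1$. The case already proved therefore applies to the pair $(-b,-a)$. Both sides of the formula are unchanged when $(a,b)$ is replaced by $(-b,-a)$; for the left side, this holds because $(\Delta_0,\Delta_r)$ and $(-\Delta_r,-\Delta_0)$ have the same law. The formula thus holds in this case too.

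Finally, the term $n=0$ is the product of the two marginal probabilities, and all other terms are positive. For fixed $a,b$ the series is a convergent power series in $q^r$, which gives the asymptotics. ∎
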